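\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend, ruled, noline]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\LPF}{\mathit{LPF}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\lcs}{\mathsf{lcs}}
\newcommand{\Occ}{\mathit{Occ}}
\newcommand{\sign}{\mathsf{sign}}
\newcommand{\node}{\mathtt{node}}
\newcommand{\weight}{\mathit{weight}}

\begin{document}

\title{Counting and Reporting Antipowers in Words\\ without Runs or Gapped Repeats}
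\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A word is a $k$-antipower if it splits into $k$ blocks of equal length, no two of which are equal.
Kociumaka et al.\ (LATA 2019) proved that the $k$-antipower fragments of a word of length $n$ can be counted in
$\Oh(nk\log k)$ time and reported in $\Oh(nk\log k+C)$ time, where $C$ is their number.
Their proof rests on the theory of runs and of maximal gapped repeats.
We give a short proof that uses no result on periodicity.
Its tools are the suffix tree, the Lempel--Ziv factorization, and prefix sums.
The working space drops from $\Oh(nk)$ to $\Oh(n)$.
The same argument counts the different $k$-antipower factors in $\Oh(nk\log k)$ time.
\end{abstract}

\section{Introduction}
A power repeats one block several times, whereas an antipower never repeats a block.
The latter notion is due to Fici et al.~\cite{Fici}.
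Let $k\ge2$, and consider a word of length $kd$ cut into $k$ \emph{blocks} of length $d$.
The word is called:
\begin{itemize}
  \item a \emph{$k$-antipower} if its blocks are pairwise distinct;
  \item a \emph{weak $k$-power} if some two of its blocks are equal.
\end{itemize}
In both cases $d$ is its \emph{base}.
We distinguish a \emph{fragment} of a word $w$, which is given by its endpoints, from the \emph{factor} that it spells.

Badkobeh et al.~\cite{Badkobeh} listed all $k$-antipower fragments of a word of length $n$ in $\Oh(n^2/k)$ time
and asked whether this can be done in an output-sensitive way.
Kociumaka, Radoszewski, Rytter, Straszy\'nski, Wale\'n, and Zuba answered with the following theorem.

\begin{fact}[\cite{KRRSWZ}]\label{fct:old}
For a word of length $n$, the number $C$ of $k$-antipower fragments can be found in $\Oh(nk\log k)$ time,
and these fragments can be listed in $\Oh(nk\log k+C)$ time. Both algorithms use $\Oh(nk)$ space.
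\end{fact}

Their proof, the only one that we know of, describes all weak powers of the word.
It invokes the linear bound and algorithm for runs~\cite{Runs},
as well as the $\Oh(\alpha n)$ bound and algorithm for maximal $\alpha$-gapped repeats~\cite{Gapped}.
It then sharpens the latter bound for a special class of repeats, treats small bases by another method,
and sweeps a family of rectangles with range trees, which need additional pointers for reporting.

The same paper counts the different $k$-antipower factors in $\Oh(nk^4\log k\log n)$ time by a further construction.
Charalampopoulos et al.~\cite{Packages} later reduced this to $\Oh(nk^2)$.
(A trade-off for antipower queries, also given in~\cite{KRRSWZ}, is independent of these results and is not our subject.)

\paragraph{\bf Our results}
We reprove Fact~\ref{fct:old}, with $\Oh(n)$ space in place of $\Oh(nk)$.
As in~\cite{KRRSWZ}, the algorithms are deterministic and the letters belong to $\{1,\ldots,n^{\Oh(1)}\}$.
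As a by-product, we count the different $k$-antipower factors in $\Oh(nk\log k)$ time.

The simplification comes from not describing all weak powers.
Slide a window of length $kd$ along the word.
The answer is determined by the steps at which the window starts or stops being an antipower.
Such a step is a property of a factor of length $kd+1$.
It is enough to detect this factor at its leftmost occurrence, because the suffix tree supplies the other ones.
Leftmost occurrences lie near the ends of long Lempel--Ziv phrases, and there we can afford to compare blocks by brute force.
Thus we never have to bound the number of repeats in the word, which is where periodicity was needed.

Several ingredients are borrowed.
Looking for leftmost repetitions at phrase boundaries goes back to Crochemore~\cite{Crochemore} and Main~\cite{Main}.
Gusfield and Stoye~\cite{GS} combined it with the suffix tree to represent all squares,
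and for $k=2$ our steps correspond to their branching squares~\cite{SG} and the mirror images of these.
Extending a match in both directions from a fixed position is the technique of Main and Lorentz~\cite{ML}.
The view of weak powers as rectangles in a grid of width $d$ comes from~\cite{KRRSWZ}, but we use no lemma of that paper.

\paragraph{\bf Structure of the paper}
Section~\ref{sec:prelim} collects the standard tools.
Section~\ref{sec:frame} solves the problem within one fragment of length at most $2kd$.
In Section~\ref{sec:count}, we choose the fragments worth examining and obtain the counting algorithm.
Section~\ref{sec:report} deals with reporting, and Section~\ref{sec:different} with different factors.

\section{Preliminaries}\label{sec:prelim}
We fix a word $w=w[0]\cdots w[n-1]$ and an integer $k$ with $2\le k\le n$.
We write $[i\dd j]$ and $[i\dd j)$ for intervals of integers, and $w[i\dd j]$ and $w[i\dd j)$ for the corresponding fragments.
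Two fragments \emph{meet} if they share a position.
The set of starting positions of a factor $z$ is denoted by $\Occ(z)$.
We work on the word RAM, and space bounds do not include the output.

For $x,y\in[0\dd n]$, let $\lcp(x,y)$ be the length of the longest common prefix of $w[x\dd n)$ and $w[y\dd n)$,
and let $\lcs(x,y)$ be the length of the longest common suffix of $w[0\dd x)$ and $w[0\dd y)$.
A non-empty fragment is \emph{old} if its factor also occurs at a smaller position, and \emph{new} otherwise.
Every non-empty subfragment of an old fragment is old.
Let $\LPF[i]$ be the length of the longest old fragment starting at $i$, or $0$ if there is none.
Then $w[i\dd i+\ell)$ is new exactly when $\LPF[i]<\ell$.
The following fact lists all the results on words that we use without proof.

\begin{fact}\label{fct:tools}
In $\Oh(n)$ time one can construct the suffix tree of $w$~\cite{Farach}, the table $\LPF$~\cite{LPF},
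and a data structure that returns $\lcp(x,y)$ and $\lcs(x,y)$ in $\Oh(1)$ time
(by lowest common ancestor queries~\cite{LCA} in the suffix trees of $w$ and of its reversal).
\end{fact}

The \emph{Lempel--Ziv factorization} cuts $w$, from left to right, into \emph{phrases}:
the phrase that starts at $i$ has length $\max(1,\LPF[i])$.

\begin{observation}\label{obs:lz}
{\bf (a)} No new fragment of length at least $2$ lies inside a phrase.
{\bf (b)} Every old fragment shares at least half of its positions with a single phrase.
\end{observation}
\begin{proof}
Point (a) holds because phrases of length at least $2$ are old.
For (b), a phrase that starts within an old fragment covers the rest of it, since this rest is old.
So the fragment meets at most two phrases.
\end{proof}

We identify each leaf of the suffix tree with the starting position of its suffix.
For a fragment $w[i\dd i+\ell)$, let $\node(i,\ell)$ be the highest explicit ancestor of leaf $i$ (possibly the leaf itself)
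with string-depth at least $\ell$.
The leaves below it form the set $\Occ(w[i\dd i+\ell))$.

\begin{lemma}\label{lem:node}
A sequence of $q$ queries $\node(i,\ell)$, in which every fragment $w[i\dd i+\ell)$ is new and $\ell$ never increases,
can be answered on-line in $\Oh(n+q)$ time and $\Oh(n)$ space.
\end{lemma}
\begin{proof}
For each $i$ we keep a pointer, initially at leaf $i$.
On a query $(i,\ell)$, we move this pointer up as long as the parent has string-depth at least $\ell$, and return the node reached.
This is correct because $\ell$ never increases.
As the fragment is new, $i$ is the smallest leaf below every node that the pointer enters.
Hence each node is entered at most once in total.
\end{proof}

\section{Computing the weak $k$-powers in a frame}\label{sec:frame}
Fix a base $d\in[1\dd\floor{n/k}]$ and let $N_d=n-kd$.
A \emph{window} is a fragment $w[i\dd i+kd)$ with $i\in[0\dd N_d]$.
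We set $A_d(i)=1$ if this window is a $k$-antipower, and $A_d(i)=0$ if it is a weak $k$-power.

A \emph{frame} is a fragment $w[c\dd\min(c+2kd,n))$, where $c\in[0\dd N_d]$ is a multiple of $kd$.
Each position belongs to at most two frames, and each fragment of length $kd+1$ lies in exactly one.
The \emph{anchors} of the frame are the numbers $y_j=c+jd$ with $j\in[1\dd 2k)$ and $y_j\le n$.
Let $h=\ceil{d/2}$.
An anchor $y$ has a \emph{left side} $w[y-h\dd y)$ and, if $y+h\le n$, a \emph{right side} $w[y\dd y+h)$.
Both lie in the frame.
We call an anchor \emph{marked} if one of its sides is old; the table $\LPF$ decides this in $\Oh(1)$ time.

\begin{lemma}\label{lem:frame}
For a frame with $m$ marked anchors, the values of $A_d$ for all windows inside the frame can be computed in $\Oh(k(m+1))$ time,
as a sorted list of $\Oh(k(m+1))$ intervals on which $A_d$ is constant.
The computation uses $\Oh(n)$ space, which is initialized once for all frames.
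\end{lemma}
\begin{proof}
Consider a table with rows $s\in[0\dd k)$ and columns $r\in[0\dd d]$, in which the cell $(s,r)$ stands for the position $c+sd+r$.
Every window inside the frame starts at such a position; cells beyond $N_d$ are ignored.
The blocks of the window in cell $(s,r)$ are
$$w[y_j-d+r\dd y_j+r)\qquad\text{for }j\in[s+1\dd s+k].$$
The blocks at anchors $y_j<y_{j'}$ are equal if and only if $\lcs(y_j,y_{j'})\ge d-r$ and $\lcp(y_j,y_{j'})\ge r$.
Therefore a window is a weak power if and only if its cell is covered by one of the rectangles
$$R_{j,j'}\;=\;[j'-k\dd j-1]\;\times\;[d-\lcs(y_j,y_{j'})\dd\lcp(y_j,y_{j'})]\qquad(j<j'),$$
each of them clipped to the table.

\emph{There are few rectangles.}
If $R_{j,j'}$ is non-empty, then $\lcs(y_j,y_{j'})+\lcp(y_j,y_{j'})\ge d$, so one of the two terms is at least $h$.
Thus $y_j$ and $y_{j'}$ have equal left sides or equal right sides, and $y_{j'}$ is marked.
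By trying every $j$ for every marked $y_{j'}$, we generate all non-empty rectangles in $\Oh(k(m+1))$ time.

\emph{They have few distinct vertical edges.}
Let $V$ be the set of anchors involved in non-empty rectangles.
Group all anchors by the factor spelled by their left side and, separately, by the factor spelled by their right side.
Each anchor of $V$ belongs to a group with at least two members.
In such a group all members but the leftmost are marked, so at least half of them are.
Hence $|V|\le 2m+2m$.
In a lexicographically sorted list of words, the length of the longest common prefix of any two words
is also attained by two neighbours.
Consequently, $\lcp$ takes at most $4m$ values on pairs of distinct anchors of $V$, and by symmetry so does $\lcs$.
The vertical edges of the rectangles thus cut the columns into at most $8m+1$ ranges.

\emph{Their union is found by prefix sums.}
We collect the distinct cuts with an array indexed by $[0\dd d+1]$,
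sort them in $\Oh(m^2)=\Oh(km)$ time, and write their ranks into the array (these entries are erased afterwards).
Contracting each range to one column leaves a table with $\Oh(k(m+1))$ cells.
We generate the rectangles again and, for each, add $\pm1$ at its four corners in a difference table.
Two-dimensional prefix sums now give the number of rectangles covering each cell.
Reading the rows in order yields the required list (column $d$ of a row merely repeats column $0$ of the next one).
The rectangles are never stored and the table has $\Oh(kd)=\Oh(n)$ cells.
\end{proof}

\section{Counting $k$-antipower fragments in $\Oh(nk\log k)$ time}\label{sec:count}
Applying Lemma~\ref{lem:frame} to all frames would take $\Oh(\sum_d \frac{n}{kd}\cdot k^2)=\Oh(nk\log n)$ time.
We first select frames whose total cost is $\Oh(nk\log k)$, and then show that the other frames are not needed.

\subsection{Selecting the frames}
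For a base $d$, we say that a phrase is \emph{long} if its length is at least $d/4$.
A frame is \emph{live} if it contains the first or the last position of a long phrase.

\begin{lemma}\label{lem:live}
If a new fragment contains a window that is a weak $k$-power, then every frame containing this fragment is live.
\end{lemma}
\begin{proof}
The later of two equal blocks of the window is old, so by Observation~\ref{obs:lz}(b) it meets a long phrase.
By Observation~\ref{obs:lz}(a), the new fragment does not lie inside this phrase.
Hence it contains the first or the last position of the phrase.
\end{proof}

\begin{lemma}\label{lem:cost}
The live frames of all bases can be listed, sorted by base and position, in $\Oh(n)$ time.
Applying Lemma~\ref{lem:frame} to all of them takes $\Oh(nk\log k)$ time.
\end{lemma}
\begin{proof}
A phrase of length $L$ is long only for $d\le 4L$, and for each such $d$ its two ends lie in at most four frames.
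The lengths of the phrases sum to $n$, so we get at most $16n$ pairs (base, frame).
Radix sort orders them and removes the duplicates.

It remains to show that the sum of $m+1$ over all live frames is $\Oh(n\log k)$.
We charge the term $1$ to any long phrase that meets the frame.
We charge a marked anchor to a phrase that contains at least half of an old side of this anchor.
This phrase exists by Observation~\ref{obs:lz}(b), it meets the frame, and it is long because $h/2\ge d/4$.

Fix $d$ and a long phrase $P$ of length $L$.
A live frame that meets $P$ contains an end of $P$.
This is clear if the frame is not inside $P$; if it is inside $P$, then no other phrase can make it live.
So $P$ is charged by at most four frames.
Each of them has fewer than $2k$ anchors, and at most $L/d+3$ of them lie within distance $d$ of $P$.
Since $L/d\ge\frac14$, the charge of $P$ for this base is $\Oh(\min(k,L/d))$.
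Finally,
$$\sum_{d=1}^{4L}\min\Bigl(k,\frac Ld\Bigr)\;\le\;k\cdot\frac Lk\;+\sum_{L/k<d\le4L}\frac Ld\;\le\;L\,(2+\ln 4k),$$
and summing over the phrases gives $\Oh(n\log k)$.
\end{proof}

\subsection{Reduction to switches}
A factor $z$ of length $kd+1$ is a \emph{switch} (of base $d$) if exactly one of its prefix and its suffix of length $kd$ is a $k$-antipower.
We put $\sign(z)=1$ if it is the prefix and $\sign(z)=-1$ if it is the suffix.
In other words, for $i<N_d$, the difference $A_d(i)-A_d(i+1)$ equals $\sign(z)$ if a switch $z$ occurs at $i$, and is $0$ otherwise.
Let $C_d$ be the number of $k$-antipower fragments of base $d$.
Summation by parts gives
\begin{equation}\label{eq:count}
\begin{split}
C_d\;=\;\sum_{i=0}^{N_d}A_d(i)\;&=\;(N_d+1)A_d(N_d)+\sum_{i=0}^{N_d-1}(i+1)\bigl(A_d(i)-A_d(i+1)\bigr)\\
&=\;(N_d+1)A_d(N_d)+\sum_{\text{switches }z}\sign(z)\sum_{i\in\Occ(z)}(i+1).
\end{split}
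\end{equation}
The innermost sum depends only on the node of $z$ in the suffix tree.
For each explicit node $v$, we precompute $\weight(v)$, the sum of $i+1$ over the leaves $i$ below $v$.
This takes $\Oh(n)$ time bottom-up.

\begin{example}
Let $w=\mathtt{abcaabcaabc}$, $k=3$, and $d=1$.
The values $A_1(0),\ldots,A_1(8)$ are $1,1,0,0,1,1,0,0,1$.
The switch $\mathtt{bcaa}$ has sign $1$ and occurs at positions $1$ and $5$.
The switch $\mathtt{aabc}$ has sign $-1$ and occurs at positions $3$ and $7$.
Formula~\eqref{eq:count} gives $C_1=9+(2+6)-(4+8)=5$.
\end{example}

\begin{algorithm}[ht]
$C:=0$\;
\For{$d:=\floor{n/k}$ \KwSty{downto} $1$}{
  $C:=C+(N_d+1)\cdot A_d(N_d)$\;
  \ForEach{live frame $F$ of base $d$}{
    compute $A_d$ on $F$ by Lemma~\ref{lem:frame}\;
    \ForEach{$i$ such that $w[i\dd i+kd]$ lies in $F$ and $A_d(i)\ne A_d(i+1)$}{
      \If{$\LPF[i]\le kd$}{
        $v:=\node(i,kd+1)$\;
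        $C:=C+(A_d(i)-A_d(i+1))\cdot\weight(v)$\;
      }
    }
  }
}
\Return{$C$}
\caption{CountAntipowers$(w,k)$}\label{alg:count}
\end{algorithm}

\begin{theorem}\label{thm:count}
Given a word of length $n$, one can count its $k$-antipower fragments in $\Oh(nk\log k)$ time and $\Oh(n)$ space.
\end{theorem}
\begin{proof}
We run Algorithm~\ref{alg:count}.
It asks for $\node(i,kd+1)$ only if $w[i\dd i+kd]$ is the leftmost occurrence of a switch.
Conversely, the leftmost occurrence of a switch is new, contains a weak $k$-power, and lies in exactly one frame.
That frame is live by Lemma~\ref{lem:live}.
So every switch is processed exactly once, and the result is $\sum_d C_d$ by~\eqref{eq:count}.

We obtain $A_d(N_d)$ by comparing all pairs of blocks with $\lcp$ queries, which takes $\Oh(k^2)$ time per base and $\Oh(nk)$ in total.
By Lemma~\ref{lem:cost}, the live frames are processed in $\Oh(nk\log k)$ time.
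The positions $i$ of the innermost loop are ends of the intervals returned by Lemma~\ref{lem:frame}, so there are $\Oh(nk\log k)$ of them.
The $\node$ queries concern new fragments of non-increasing lengths, so Lemma~\ref{lem:node} answers them within the same time.
Only one frame is processed at a time, and hence the space is $\Oh(n)$.
\end{proof}

\section{Reporting antipowers}\label{sec:report}
To report the fragments, we visit the leaves below the node of each switch instead of reading its weight.

\begin{theorem}\label{thm:report}
Given a word of length $n$, one can list its $C$ fragments that are $k$-antipowers in $\Oh(nk\log k+C)$ time and $\Oh(n)$ space.
\end{theorem}
\begin{proof}
For each base $d$ in turn, Algorithm~\ref{alg:count} finds the nodes and signs of all switches.
We traverse the subtrees of these nodes and flag every occurrence of a switch in an array of size $n$.
A flagged position $i$ satisfies $A_d(i)=1$ or $A_d(i+1)=1$.
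Hence at most $2C_d$ positions are flagged, and the traversals take $\Oh(C_d)$ time.

The set $\{i:A_d(i)=1\}$ splits into maximal intervals.
Their right ends are the occurrences of switches with sign $1$, together with $N_d$ if $A_d(N_d)=1$.
We output each right end and continue to the left, stopping before the next flagged position or after position $0$.
This lists every antipower of base $d$ once, in $\Oh(C_d+1)$ time.
We then erase the flags that were set and proceed to the next base.
\end{proof}

\section{Counting different $k$-antipower factors}\label{sec:different}
Here each factor should be counted only at its leftmost occurrence, so switches are not needed.
It suffices to filter the intervals of Lemma~\ref{lem:frame} with the table $\LPF$.
This way of discarding duplicates is known; see~\cite{Packages,NRW}.

\begin{theorem}\label{thm:different}
Given a word of length $n$, one can count its different $k$-antipower factors in $\Oh(nk\log k)$ time and $\Oh(n)$ space.
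\end{theorem}
\begin{proof}
Let $U_d=\{i\in[0\dd N_d]:\LPF[i]<kd\}$ be the set of starting positions of new windows.
Let $W_d$ be the set of starting positions of the windows that are weak $k$-powers and lie in a live frame.
Every window lies in some frame, so by Lemma~\ref{lem:live} the set $W_d$ includes every $i\in U_d$ with $A_d(i)=0$.
The number of different $k$-antipower factors of base $d$ is therefore $|U_d\setminus W_d|$.

Lemmas~\ref{lem:frame} and~\ref{lem:cost} produce the sets $W_d$, one base at a time, as sorted lists of intervals in $\Oh(nk\log k)$ total time.
As for $U_d$, we have $0\le\LPF[i]\le n$ and $\LPF[i+1]\ge\LPF[i]-1$, which gives
$\sum_i|\LPF[i+1]-\LPF[i]|=\Oh(n)$.
The conditions $\LPF[i]<kd$ and $\LPF[i+1]<kd$ differ only if $kd$ exceeds the smaller of the two values and does not exceed the larger.
In one scan of $\LPF$, we append each $i$ to the lists of all such bases $d$.
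Since $0\in U_d$, this describes all sets $U_d$ as sorted lists of intervals, in $\Oh(n)$ total time and space.
Merging the lists of $U_d$ and $W_d$ gives $|U_d\setminus W_d|$ in time linear in their lengths.
\end{proof}

\end{document}
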